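\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{W_{\bullet,\bullet}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{K-stability of all del Pezzo surfaces with one singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the K-stability of every complex del Pezzo surface $X$ whose only
singular point is an arbitrary quotient singularity $\C^2/G$. The answer is given
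in terms of the integer $|G|K_X^2$. We also compute $\delta(X)$ whenever this
integer is at most $9$, which includes all K-semistable cases.
\end{abstract}

\maketitle

\section{Introduction}

The solution of the Yau--Tian--Donaldson conjecture now covers singular Fano
varieties \cite{LXZ22}. Thus a del Pezzo surface with quotient singularities
carries an orbifold K\"ahler--Einstein metric exactly when it is K-polystable, and
the problem is to decide which surfaces are.

The smooth case is due to Tian and Yau \cite{Tian90,TY87}. The Du Val case is due
to Odaka, Spotti and Sun \cite{OSS16}, and Denisova \cite{Den} computed the
$\delta$-invariants of all Du Val del Pezzo surfaces. Quasi-smooth weighted
hypersurfaces were recently treated by Jeong, Kim and Won \cite{JKW26}.

Among surfaces with one singular point, two series have been studied. Kim and Won
\cite{KW25} considered the blow-ups $S_n^k$ of $\PP(1,1,n)$ at $k$ general points
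and showed that, for $n\geq4$, the only K-stable one is $S_n^{n+4}$. Kim and Lee
\cite{KL25} considered the surfaces $S_{n,m}^k$, obtained by blowing up $m$ points
on a ruling of $\PP(1,1,n)$ and $k$ general points, and then contracting the
ruling. Here the minimal resolution has two exceptional curves.

\begin{theorem}[\cite{KL25}]\label{thm:KL}
Among the general del Pezzo surfaces $S_{n,m}^k$ with $n,m\geq2$, the K-stable
ones are $S_{2,2}^4$, $S_{2,2}^5$, $S_{3,2}^5$, $S_{3,2}^6$, $S_{4,2}^6$,
$S_{4,2}^7$, and the strictly K-semistable ones are $S_{2,2}^3$, $S_{3,3}^5$,
$S_{5,2}^7$. The others are K-unstable.
\end{theorem}

We remove both the restriction on the singularity and the generality assumption.
Throughout, $X$ is a normal complex projective surface with $-K_X$ ample and with
exactly one singular point $p$. We assume that $p$ is a quotient singularity, we
let $G$ be its local fundamental group, and we put
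\[
d=|G|\,K_X^2.
\]
This is a positive integer. By Liu's volume bound \cite{Liu18}, K-semistability
forces $d\leq9$. Our main result says that this bound is very nearly the only
obstruction.

\begin{theorem}\label{main}
The following assertions hold.
\begin{enumerate}[(1)]
\item If $d\leq7$, then $X$ is K-stable.
\item If $d=8$, then $X$ is K-semistable. It is K-stable if and only if either
$K_X^2\notin\Z$, or $p$ is of type $A_7$ and the double cover $X\to\PP(1,1,2)$
has an irreducible branch curve.
\item If $d=9$, then $X$ is not K-stable. It is K-semistable if and only if
$K_X^2\in\Z$.
\item If $d\geq10$, then $X$ is K-unstable.
\end{enumerate}
Moreover, $X$ is K-polystable if and only if it is K-stable.
\end{theorem}

Table \ref{tab:main} lists the cases.

\begin{table}[ht]
\caption{K-stability of $X$}\label{tab:main}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cll}
\hline
$d$ & Type of $p$ & K-stability\\
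\hline\hline
$\leq7$ & any & K-stable\\
\hline
$8$ & $A_1$, $A_3$, $D_4$, $\frac14(1,1)$, $\frac18(1,3)$ & strictly K-semistable\\
$8$ & $A_7$, with reducible branch curve & strictly K-semistable\\
$8$ & any other case & K-stable\\
\hline
$9$ & $A_2$, $A_8$, $\frac19(1,2)$ & strictly K-semistable\\
$9$ & any other & K-unstable\\
\hline
$\geq10$ & any & K-unstable\\
\hline
\end{tabular}
\end{table}

The surface $S_{n,m}^k$ has $d=(mn-1)(n+2-k)+m+n+2$, so Theorem \ref{thm:KL} is a
special case. Each of the values $d=1,\dots,9$ occurs for infinitely many
singularity types (Example \ref{ex}). In particular, Theorem \ref{main} gives
infinitely many new K\"ahler--Einstein orbifolds.

For Du Val points, Theorem \ref{main} follows from known results. For all other
points we deduce it from the exact value of $\delta(X)$. We call $X$
\emph{cuspidal} if $|-K_X|$ consists of a single curve and this curve has only one
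analytic branch at $p$.

\begin{theorem}\label{main2}
Suppose that $d\leq9$ and that $p$ is not Du Val. Then $p$ is cyclic, say of type
$\frac1r(1,q)$, and the following assertions hold.
\begin{enumerate}[(1)]
\item If $X$ is cuspidal, then $(r,d)$ is $(3,1)$, $(5,2)$ or $(7,1)$, and
$\delta(X)$ is $\frac{21}{11}$, $\frac32$ or $\frac32$, respectively.
\item If $d\leq4$ and $X$ is not cuspidal, then $\delta(X)=\frac{12}{d+4}$.
\item If $d\geq5$, then $\frac{12}{d+4}\leq\delta(X)\leq\frac{3}{\sqrt d}$, and
$\delta(X)$ is given by formula \eqref{eq:delta}. If the Picard number $\rho(X)$
is at least $4$, this formula reads
\[
\delta(X)=\min\frac{3(\alpha+\beta)^2}{(\alpha+\beta)^2+d\alpha\beta},
\]
where $\alpha,\beta$ run over the positive integers with
$\beta\equiv q\alpha\pmod r$ and $d\alpha\beta\leq(\alpha+\beta)^2+dr$.
\end{enumerate}
\end{theorem}

For instance, $\delta(S_n^{n+4})=\frac32$ for $n\geq3$,
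$\delta(S_{3,2}^5)=\frac{21}{19}$ and $\delta(S_{4,2}^6)=\frac{24}{23}$. See
Remark \ref{rem:values}.

As in \cite{KL25}, we combine Liu's bound with the Abban--Zhuang theory
\cite{AZ22,AZ23}. We do not need a list of the surfaces. Instead we find an
irreducible curve $C\in|-K_X|$ and show that, unless $X$ is cuspidal, $\delta(X)$
is computed by a valuation that is monomial in the two branches of $C$ at $p$. On
smooth del Pezzo surfaces, such valuations were studied by Liu, Xu and Zhuang
\cite[Section 6]{LXZ22} and by Peng \cite{Peng25}. Our walls are orbifold
analogues of the ones that appear there and in the work of McDuff and Siegel
\cite{MS24}. The linear map that permutes the walls is, up to sign, the monodromy
of a Looijenga pair in the sense of \cite{GHK15}, and Lemma \ref{lem:table} should
be compared with the acyclic case of Mandel's classification \cite{Man19}. We
prove all the facts about walls that we use.

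Section \ref{sect:prelim} collects background material and examples. In Section
\ref{sect:main} we first reduce to cyclic singularities, then bound $\delta$ at
smooth points, and finally treat the cases $d\leq4$ and $5\leq d\leq9$.

\section{Preliminaries}\label{sect:prelim}

\subsection{Cyclic quotient singularities of surfaces}
Let $p$ be of type $\frac1r(1,q)$ with $0<q<r$, and define $0<q'<r$ by
$qq'\equiv1\pmod r$. In orbifold coordinates $x,y$, the germ at $p$ is toric. It
is given by the positive quadrant and the lattice
\[
N=\left\{\tfrac1r(\alpha,\beta)\;\middle|\;\alpha,\beta\in\Z,\
\beta\equiv q\alpha \ (\mathrm{mod}\ r)\right\}.
\]
The form $\langle(a,b),(a',b')\rangle=r(ab'-ba')$ is integral and unimodular on
$N$. Interchanging $x$ and $y$ interchanges $q$ and $q'$.

For $w=(a,b)$ with $a,b>0$, let $v_w$ be the monomial valuation with $v_w(x)=a$
and $v_w(y)=b$, and put $A(w)=a+b$. If $w$ is primitive in $N$, then
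$v_w=\ord_{E_w}$, where $E_w$ is the exceptional curve of a weighted blow-up
$\sigma_w\colon Z_w\to X$. The pair $(Z_w,E_w)$ is plt, the log discrepancy
$A_X(E_w)$ equals $A(w)$, and $E_w^2=-\frac1{rab}$.

Let $\pi\colon Y\to X$ be the minimal resolution. Its exceptional curves form a
chain $D=E_1+\dots+E_\ell$, whose ends correspond to $\frac1r(1,q)$ and
$\frac1r(q',1)$. We have
\begin{equation}\label{eq:pullback}
\pi^*(-K_X)=-K_Y-D+\sum A_X(E_i)E_i.
\end{equation}
Intersecting with $-K_Y-D$ gives
\begin{equation}\label{eq:K2}
K_X^2=(K_Y+D)^2+\frac{q+q'+2}{r}.
\end{equation}
The same formula holds on any projective surface with cyclic quotient
singularities, with one fraction for each singular point.

\begin{example}\label{ex}
Let $X_0$ be a smooth del Pezzo surface of degree $d$ with an irreducible nodal
curve $C_0\in|-K_{X_0}|$. Choose coprime integers $a,b>0$ such that
$r=(a+b)^2-dab\geq2$. Blow up the node with weights $(a,b)$ along its branches.
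The exceptional curve $E$ and the strict transform $C_0'$ satisfy
\[
E^2=-\frac1{ab},\qquad C_0'\cdot E=\frac{a+b}{ab},\qquad (C_0')^2=-\frac r{ab}.
\]
On the minimal resolution, the preimage of $C_0'$ is a negative definite chain of
rational curves of determinant $r$. Hence $C_0'$ contracts to a cyclic quotient
point of order $r$, which is the only singular point of the resulting surface $X$.
The image of $E$ is anticanonical and has self-intersection $d/r$. It is ample
because its complement $X_0\setminus C_0$ is affine. Thus $X$ is a del Pezzo
surface with $|G|K_X^2=d$.
\end{example}

\subsection{K-stability}
For a prime divisor $E$ on a birational model $\sigma\colon Z\to X$, let $\tau(E)$
be the largest $t$ for which $\sigma^*(-K_X)-tE$ is pseudoeffective, and put
\[
S(E)=\frac1{K_X^2}\int_0^{\tau(E)}\vol(\sigma^*(-K_X)-tE)\,\mathrm dt.
\]
We have $S(E)\leq\frac23\tau(E)$, see \cite[Section 3]{BJ20}. The invariant
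$\delta(X)$ is the infimum of $A_X(E)/S(E)$ over all $E$. The local invariant
$\delta_z(X)$ is the infimum over those $E$ whose center contains $z$.
\emph{Strictly K-semistable} means K-semistable but not K-polystable.

\begin{theorem}[\cite{BJ20,LXZ22}]\label{thm:delta}
The surface $X$ is K-semistable if and only if $\delta(X)\geq1$, and it is K-stable
if and only if $\delta(X)>1$.
\end{theorem}

If $X$ is K-polystable but not K-stable, then by definition it has a nontrivial
product test configuration, and hence a nontrivial $\mathbb G_m$-action.

\begin{theorem}[{\cite[Theorem 3]{Liu18}}]\label{thm:liu}
If $X$ is K-semistable, then $|G|K_X^2\leq9$.
\end{theorem}

\subsection{Abban--Zhuang theory for surfaces}

\begin{theorem}[{\cite[Lemma 3.2]{AZ23}}]\label{thm:seshadri}
Let $z\in X$ be a smooth point. If
$-K_X\cdot\Gamma\geq\varepsilon\operatorname{mult}_z\Gamma$ for every irreducible
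curve $\Gamma$, then $\delta_z(X)\geq3\varepsilon/K_X^2$.
\end{theorem}

Let $\sigma\colon Z\to X$ be a birational morphism with irreducible exceptional
curve $E$, or let $\sigma$ be the identity and $E\subset X$ an irreducible curve.
Assume that $(Z,E)$ is plt, with different $\Phi$ on $E$. Write
$L=\sigma^*(-K_X)$, and let $L-tE=P(t)+N(t)$ be the Zariski decomposition. For
$z\in E$, put
\[
S(\W^E;z)=\frac2{K_X^2}\int_0^{\tau(E)}(P(t)\cdot E)
\Bigl((N(t)\cdot E)_z+\tfrac12P(t)\cdot E\Bigr)\mathrm dt.
\]

\begin{theorem}[{\cite[Theorem 3.2]{AZ22}, \cite[Section 1.7]{Book}}]\label{thm:AZ}
If $F$ is a prime divisor over $X$ whose center on $Z$ contains $z\in E$, then
\[
\frac{A_X(F)}{S(F)}\geq\min\left\{\frac{A_X(E)}{S(E)},\
\frac{1-\ord_z\Phi}{S(\W^E;z)}\right\}.
\]
\end{theorem}

This is often stated with an infimum over $z$, but the proof is local at $z$. One
takes $m$-basis type divisors $B_m$ compatible with both $E$ and $F$, and writes
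$\sigma^*B_m=\ord_E(B_m)E+B_m'$. Then $\limsup(B_m'\cdot E)_z\leq S(\W^E;z)$, and
one applies inversion of adjunction at $z$.

The measure $\frac2{K_X^2}(P(t)\cdot E)\,\mathrm dt$ has mass $1$ and mean $S(E)$.
Therefore, putting $\lambda(E)=(L-S(E)E)\cdot E$, we obtain
\begin{align}
S(\W^E;z)&\leq\lambda(E)&&\text{in all cases},\label{eq:full}\\
S(\W^E;z)&\leq\tfrac12\lambda(E)&&\text{if }(N(t)\cdot E)_z\leq
\tfrac12N(t)\cdot E\text{ for all }t.\label{eq:half}
\end{align}

\begin{lemma}\label{lem:tent}
Let $E$ be exceptional. Suppose that $L\equiv B+\tau E$, where $B$ is effective
and does not contain $E$. Suppose also that, for some $0<\varepsilon\leq\tau$, the
class $L-\varepsilon E$ has degree zero on every component of $B$. Then
$S(E)=\frac13(\varepsilon+\tau)$, every $N(t)$ is a multiple of $B$, and
$S(\W^E;z)=-\frac13\varepsilon E^2$ for $z\in E\setminus B$.
\end{lemma}

\begin{proof}
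The class $L-\varepsilon E\equiv B+(\tau-\varepsilon)E$ is nonnegative on its own
components, so it is nef. If $\varepsilon=\tau$, its square is zero. If
$\varepsilon<\tau$, its square is positive, so the support of $B$ is negative
definite, and for $t\in[\varepsilon,\tau]$ we have
\[
P(t)\equiv\frac{\tau-t}{\tau-\varepsilon}(L-\varepsilon E),\qquad
N(t)=\frac{t-\varepsilon}{\tau-\varepsilon}B.
\]
In both cases, the region under the graph of $P(t)\cdot E$ is the triangle with
vertices $(0,0)$, $(\varepsilon,-\varepsilon E^2)$ and $(\tau,0)$. The two numbers
in question are the coordinates of its barycenter.
\end{proof}

\section{Main results and proofs}\label{sect:main}

Theorem \ref{thm:liu} settles the case $d\geq10$. We begin by showing that the
remaining singularities are cyclic or Du Val.

\subsection{Case: $p$ is non-cyclic or Du Val.}

\begin{lemma}\label{lem:noncyclic}
The number $d$ is an integer. If $p$ is neither cyclic nor Du Val, then $d\geq12$.
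\end{lemma}

\begin{proof}
For cyclic $p$, integrality follows from \eqref{eq:K2}. Let $p$ be non-cyclic, and
let $Z\to X$ extract the central curve $E$ of the minimal resolution. We recall
the following from \cite{Bri68}. The surface $Z$ has three singular points
$\frac1{n_i}(1,q_i)$, where $(n_1,n_2,n_3)$ is $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or
$(2,3,5)$. Putting $e=-E^2$ and $\chi=\sum\frac1{n_i}-1$, we have
$e\equiv-\sum\frac{q_i}{n_i}\pmod\Z$ and $|G|=4e/\chi^2$.

In the four cases, $1/\chi$ equals $n$, $6$, $12$ and $30$. Hence any sum
$\sum\frac{u_i}{n_i}$ with $\gcd(u_i,n_i)=1$ lies in $\chi\Z\setminus\Z$. In
particular, $m=e/\chi$ is a positive integer. Adjunction gives
$(K_Z+E)\cdot E=-\chi$, so $A_X(E)=1/m$. Applying \eqref{eq:K2} to $Z$, we get
\[
K_X^2=K_Z^2+e-2\chi+\frac\chi m\equiv\sum\frac{q_i'}{n_i}+\frac\chi m\pmod\Z.
\]
Thus $K_X^2=j\chi+\chi/m$ for a nonzero integer $j$, and $d=4(mj+1)$. Since $d>0$,
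we have $j\geq1$. If $p$ is not Du Val, then $A_X(E)<1$, so $m\geq2$ and
$d\geq12$.
\end{proof}

\begin{remark}\label{rem:duval}
Let $p$ be Du Val with $d\leq9$. Then $K_X^2\in\Z$, and the tables of \cite{Den}
give the following. If $d\leq7$, then $\delta(X)>1$. If $d=8$, then $p$ is of type
$A_1$, $A_3$, $A_7$ or $D_4$. If $d=9$, then $p$ is of type $A_2$ or $A_8$. In
these six cases $\delta(X)=1$, except that $\delta(X)=\frac{18}{17}$ for $A_7$
with irreducible branch curve. The automorphism groups in the six cases are finite
by \cite{CP21}. So Theorem \ref{main} holds for Du Val points.
\end{remark}

\subsection{Case: $p$ is cyclic. General estimates.}
From now on, $d\leq9$ and $p$ is of type $\frac1r(1,q)$ and not Du Val. Thus
$r\geq3$ and $0<A_X(E_i)<1$ for all $i$. Put $M=-K_Y-D$ and $c=M^2$. By
\eqref{eq:pullback} and \eqref{eq:K2}, we have $H^0(X,-K_X)=H^0(Y,M)$ and
\begin{equation}\label{eq:d}
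d=cr+q+q'+2.
\end{equation}
Since $d>0$ and $q+q'+2\leq2r$, we have $c\geq-1$. The surface $Y$ is rational.
Every irreducible curve $\Gamma\not\subset D$ on $Y$ satisfies
$K_Y\cdot\Gamma\leq\pi^*K_X\cdot\Gamma<0$, so it is a $(-1)$-curve if
$\Gamma^2<0$.

\begin{lemma}\label{lem:C}
The system $|M|$ contains a smooth rational curve $\widetilde C$. If $X$ is not
cuspidal, we can choose it so that $\widetilde C+D$ is a normal crossing cycle. If
$X$ is cuspidal, then one of the following holds:
\begin{enumerate}[(1)]
\item $(r,d)=(3,1)$, and $\widetilde C$ is tangent to $D=E_1$;
\item $(r,d)=(5,2)$ or $(7,1)$, the chain $D$ has type $[2,3]$ or $[2,4]$,
respectively, and $\widetilde C$ passes through $E_1\cap E_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $M$ has degree $1$ on each end of $D$ and degree $0$ on the other
components; if $\ell=1$, it has degree $2$ on $D$. Hence $-K_Y\cdot M=c+2$, and
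Riemann--Roch gives $h^0(M)\geq c+2\geq1$.

Suppose that $M$ is nef, so that $c\geq0$. On a rational surface with
$|-K_Y|\neq\emptyset$, a nef divisor of anticanonical degree at least $2$ is base
point free \cite[Theorem III.1]{Har97}. So a general member of $|M|$ is smooth,
avoids the nodes of $D$ and is transversal to $D$. It is connected if $c>0$. If
$c=0$, it is a union of fibers of a $\PP^1$-fibration, and it is a single fiber
because $-K_Y\cdot M=2$. It is rational by adjunction.

Suppose that $M\cdot\Gamma<0$ for an irreducible curve $\Gamma$. Then
$\Gamma\not\subset D$ is a fixed component of $|M|$. It is a $(-1)$-curve, so
$D\cdot\Gamma\geq2$. By Riemann--Roch,
\[
h^0(\Gamma-M)=h^0(K_Y+D+\Gamma)\geq D\cdot\Gamma-1\geq1.
\]
Hence $M\sim\Gamma$ and $c=-1$, and we take $\widetilde C=\Gamma$. Then
$\widetilde C+D$ is a normal crossing cycle, unless $\ell\leq2$ and $\widetilde C$
meets $D$ in only one point. The latter is the cuspidal case. By \eqref{eq:d}, we
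have $d=4-r$ if $\ell=1$, and $d=4-(n-1)(m-1)$ for the chain $[n,m]$. As $d>0$,
this leaves the listed cases.
\end{proof}

We fix such a curve $\widetilde C$ and put $C=\pi(\widetilde C)\in|-K_X|$.

\begin{lemma}\label{lem:smooth}
Let $z\in X$ be a smooth point. Then $\delta_z(X)\geq3/\sqrt d$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset X$ be an irreducible curve of multiplicity $m\geq1$ at $z$. Let
$\widetilde\Gamma\subset Y$ be its strict transform, and put $j=-rK_X\cdot\Gamma$.
If $j\geq m\sqrt d$ for every such $\Gamma$, then Theorem \ref{thm:seshadri} gives
the assertion.

Let $m\geq2$. By adjunction,
\[
\Gamma^2\geq\widetilde\Gamma^2\geq m(m-1)-2-K_Y\cdot\widetilde\Gamma\geq m^2-m-1.
\]
The Hodge index theorem gives $j^2\geq dr\Gamma^2$. The integer $r\Gamma^2$ is at
least $m^2$, unless $r=3$, $m=2$ and all the displayed inequalities are
equalities. In that case $p\notin\Gamma$ and $j=3$, so $d\leq3$, and \eqref{eq:d}
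gives $d=1$. Hence $j\geq m\sqrt d$ whenever $m\geq2$.

Let $m=1$. If $\Gamma=C$, then $j=d$. Otherwise, by \eqref{eq:pullback},
\[
j=r\,\widetilde C\cdot\widetilde\Gamma+\sum rA_X(E_i)\,E_i\cdot\widetilde\Gamma
\]
is a positive sum of nonnegative terms. Each $rA_X(E_i)$ is an integer
$\alpha+\beta\geq2$, and it equals $2$ only if $q=1$. So $j\geq3\geq\sqrt d$,
unless $q=1$, $j=2$ and $\widetilde C\cdot\widetilde\Gamma=0$. Even then
$j\geq\sqrt d$ if $d\leq4$. By \eqref{eq:d}, the only remaining case is that $z$
lies on such a curve $\Gamma$, with $c=1$ and $d=r+4\geq7$.

In this case, $|\widetilde C|$ defines a birational morphism $Y\to\PP^2$ that maps
$E_1$ to a smooth conic. The contracted curves are disjoint $(-1)$-curves, each
meeting $E_1$ once. So $Y$ is the blow-up of $r+4$ distinct points of the conic,
and $\widetilde\Gamma$ lies over one of them. The lines joining this point to the
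others give $r+3$ disjoint $(-1)$-curves in $X\setminus\{p\}$, each meeting
$\Gamma$ once. Let $\Lambda$ be their sum. Then
\[
-K_X\equiv\frac{r+2}{r+1}\,\Gamma+\frac1{r+1}\,\Lambda,\qquad
\Gamma^2=\frac1r-1,\qquad -K_X\cdot\Gamma=\frac2r.
\]
It follows that $\tau(\Gamma)=\frac{r+2}{r+1}\leq\frac54$, and that the negative
part of $-K_X-t\Gamma$ is $\max\{t-1,0\}\Lambda$. Thus $S(\Gamma)\leq\frac56$ and
$\lambda(\Gamma)\leq\frac23+\frac56$. By \eqref{eq:half},
$S(\W^\Gamma;z)\leq\frac34$. Since $(X,\Gamma)$ is plt, Theorem \ref{thm:AZ} gives
$\delta_z(X)\geq\frac65>3/\sqrt7\geq3/\sqrt d$.
\end{proof}

Suppose now that $X$ is not cuspidal. Then $(X,C)$ is log canonical and $C$ has
two branches at $p$. So the preimage of $C$ in $\C^2$ is a node with $G$-invariant
branches, and we choose the orbifold coordinates so that $C=\{xy=0\}$. Put
\[
\nu(w)=r\bigl(dab-(a+b)^2\bigr)\qquad\text{for }w=(a,b).
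\]
For primitive $w\in N$ with $a,b>0$, write $S(w)=S(E_w)$, and let $C_w\subset Z_w$
be the strict transform of $C$. The surface $Z_w$ is smooth away from
$C_w\cap E_w$, and
\[
\sigma_w^*C=C_w+A(w)E_w,\qquad -K_{Z_w}\sim C_w+E_w,\qquad
C_w^2=\frac{\nu(w)}{r^2ab}.
\]
If $\nu(w)\leq0$, then Lemma \ref{lem:tent} applies with $B=C_w$, $\tau=A(w)$ and
$\varepsilon=dab/A(w)$. Hence
\begin{equation}\label{eq:outside}
\frac{A(w)}{S(w)}=\frac{3(a+b)^2}{(a+b)^2+dab}\geq\frac32
\qquad\text{if }\nu(w)\leq0.
\end{equation}
Let $\mu$ be the infimum of $A(w)/S(w)$ over all primitive $w$ with $a,b>0$. The
inequality $\vol(L-tE_w)\geq(L-tE_w)^2$ gives $S(w)\geq\frac23\sqrt{dab}$. Taking
$a=b$, we find
\begin{equation}\label{eq:upper}
\delta(X)\leq\mu\leq3/\sqrt d.
\end{equation}

\begin{lemma}\label{lem:monomial}
Let $X$ be non-cuspidal. Suppose that, for every $w=\frac1r(\alpha,\beta)\in N$
with $\min\{\alpha,\beta\}=1$ and $\nu(w)>0$, the hypothesis of \eqref{eq:half}
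holds at all points of $E_w\setminus C_w$. Then $\delta(X)=\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:smooth} and \eqref{eq:upper}, it suffices to show that
$A_X(F)/S(F)\geq\mu$ for every prime divisor $F$ with center $p$. Let
$w=\frac1r(\alpha,\beta)$ be the primitive vector on the ray spanned by
$(\ord_Fx^r,\ord_Fy^r)$. Then the center of $F$ on $Z_w$ contains a point
$z\in E_w\setminus C_w$. The different vanishes at $z$, and
\[
\lambda(E_w)=-S(w)E_w^2=\left(\frac1\alpha+\frac1\beta\right)\frac{S(w)}{A(w)}.
\]
We claim that $S(\W^{E_w};z)\leq S(w)/A(w)$. If $\alpha,\beta\geq2$, this follows
from \eqref{eq:full}. Otherwise it follows from \eqref{eq:half}, whose hypothesis
holds by assumption if $\nu(w)>0$, and by Lemma \ref{lem:tent} if $\nu(w)\leq0$.
Now Theorem \ref{thm:AZ} gives $A_X(F)/S(F)\geq A(w)/S(w)$.
\end{proof}

\subsection{Case: $d\leq4$.}

\begin{theorem}\label{thm:small}
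Assertions (1) and (2) of Theorem \ref{main2} hold.
\end{theorem}

\begin{proof}
Let $X$ be non-cuspidal with $d\leq4$. Then $\nu(w)\leq0$ for all $w$. By Lemma
\ref{lem:monomial} and \eqref{eq:outside}, $\delta(X)=\mu=\frac{12}{d+4}$, the
infimum being attained at $a=b$.

Let $X$ be cuspidal. We make $\widetilde C+D$ a normal crossing divisor, using two
blow-ups in case (1) of Lemma \ref{lem:C} and one blow-up in case (2). The last
exceptional curve $E$ meets the strict transform of $C$ once. It also meets the
two other curves over $p$, which have self-intersections $-\alpha$ and $-\beta$,
where
\[
(r,d,\alpha,\beta)=(3,1,2,5),\quad(5,2,3,4),\quad(7,1,3,5).
\]
Contract these two curves to obtain $\sigma\colon Z\to X$, and let $C_Z$ be the
strict transform of $C$. Since $r=\alpha\beta-\alpha-\beta$, we have
\[
E^2=-\frac r{\alpha\beta},\qquad A_X(E)=\frac{\alpha+\beta}r,\qquad
\sigma^*C=C_Z+\frac{\alpha\beta}rE.
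\]
Lemma \ref{lem:tent}, with $B=C_Z$ and $\varepsilon=d/r$, gives
\[
\frac{A_X(E)}{S(E)}=\frac{3(\alpha+\beta)}{\alpha\beta+d}
=\frac{21}{11},\ \frac32,\ \frac32,
\]
respectively. At the smooth point $z=E\cap C_Z$, inequality \eqref{eq:full} gives
$S(\W^E;z)\leq\frac{\alpha\beta+d}{3\alpha\beta}<\frac12$. At any other point of
$E$ we have $S(\W^E;z)=\frac d{3\alpha\beta}$ and $1-\ord_z\Phi\geq\frac1\beta$.
So the second ratio in Theorem \ref{thm:AZ} always exceeds $2$. Smooth points of
$X$ have $\delta_z(X)>2$ by Lemma \ref{lem:smooth}. Hence $E$ computes
$\delta(X)$.
\end{proof}

\subsection{Case: $5\leq d\leq9$.}
By Lemma \ref{lem:C}, the surface $X$ is not cuspidal. We have to compute $S(w)$
on the open convex cone $\Omega=\{w\in\R_{>0}^2\mid\nu(w)>0\}$. We order vectors
$(a,b)$ by their slope $b/a$. Put
\[
T(a,b)=(b,(d-2)b-a).
\]
The map $T$ has determinant $1$, and it preserves $N$ because
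$d-2\equiv q+q'\pmod r$. Moreover,
\begin{equation}\label{eq:T}
\nu(Tw)=\nu(w)=\langle w,Tw\rangle,\qquad A(w)+A(Tw)=db.
\end{equation}
So $T$ preserves $\Omega$ and strictly increases slopes there. The rays spanned by
$T^nw$ tend to the two boundary rays of $\Omega$ as $n\to\pm\infty$.

\begin{definition}
Let $w\in N\cap\Omega$ be primitive. A \emph{$w$-curve} is an irreducible curve on
$X$ whose strict transform on $Z_w$ is disjoint from $C_w$. We denote by $n(w)$
the number of $w$-curves and by $\Gamma_w$ their sum. We call $w$ a \emph{wall} if
$n(w)>0$.
\end{definition}

Since $C_w^2>0$, the $w$-curves form a finite negative definite configuration in
the smooth locus of $Z_w$. Each of them meets $E_w$, because $C$ is ample. Since
$-K_{Z_w}\sim C_w+E_w$, they are disjoint $(-1)$-curves, each meeting $E_w$ once
and transversally. They avoid the two torus-fixed points of $E_w$. Hence a
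$w$-curve $\Gamma$, with $w=(a,b)$, satisfies
\begin{equation}\label{eq:newton}
v_{(a',b')}(\Gamma)=r\min\{ab',ba'\}.
\end{equation}
For a wall $u$, define the transvection $R_u(y)=y-n(u)\langle y,u\rangle u$.

\begin{lemma}\label{lem:fibration}
Let $w=(a,b)\in N\cap\Omega$ be primitive, and let $I$ be the set of walls
strictly between $w$ and $Tw$.
\begin{enumerate}[(1)]
\item The set $I$ is finite and nonempty, and $n(Tw)=n(w)$. If $w$ is not a wall,
then $\rho(X)=\sum_{u\in I}n(u)-1$.
\item There is a rational function $g$ on $X$ such that $\psi_w(u)=v_u(g)$ is a
positive integer for every $u\in I$, and
\[
\operatorname{div}(g)=\sum_{u\in I}\psi_w(u)\Gamma_u-rb\,C.
\]
\item The function $\psi_w$ is piecewise linear, and it bends only along $I$. It
equals $\langle w,\cdot\rangle$ before the first wall of $I$ and
$\langle-Tw,\cdot\rangle$ after the last one. Across $u\in I$, it changes from
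$\langle y,\cdot\rangle$ to $\langle R_uy,\cdot\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\to X$ be the toric blow-up that extracts $E_w$ and $E_{Tw}$, and let $C_V$
be the strict transform of $C$. Since
$\langle(1,0),w\rangle=\langle Tw,(0,1)\rangle=rb$, we have
$C_V\cdot E_w=C_V\cdot E_{Tw}=\frac1{rb}$. By \eqref{eq:T},
\[
C_V^2=\frac dr-\frac{A(w)+A(Tw)}{rb}=0,\qquad K_V\cdot C_V=-\frac2{rb}.
\]
By Riemann--Roch, a multiple of the irreducible curve $C_V$ moves. So $rb\,C_V$ is
a fiber of a $\PP^1$-fibration $V\to\PP^1$, and $E_w$ and $E_{Tw}$ are sections.
Let $f_0$ be the fiber through the point $o=E_w\cap E_{Tw}$.

Take a toric resolution of $V$ with at least one curve over $o$. The reduced
preimage $\Theta$ of $C$ is an anticanonical cycle. It consists of the two
sections, the fiber over $C_V$, and the chain $\Theta_0$ over $o$. Every curve
meets $\Theta$, because $C$ is ample. Hence a component of a reducible fiber that
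is not in $\Theta$ is a $(-1)$-curve meeting $\Theta$ once. It is therefore a
$u$-curve for some $u$ in the closed cone spanned by $w$ and $Tw$. Conversely,
every such $u$-curve is disjoint from $C_V$, so it lies in a fiber. If $u\in I$,
it passes through $o$.

The two sections meet $f_0$ on $\Theta_0$. So the components of $f_0$ outside
$\Theta_0$ are exactly the $u$-curves with $u\in I$. There is at least one, since
$\Theta_0$ is negative definite. Apart from $f_0$ and the fiber over $C_V$, a
reducible fiber contains only $(-1)$-curves, so it consists of one $w$-curve and
one $Tw$-curve. Thus $n(w)=n(Tw)$. If $n(w)=0$, counting fiber components gives
$\rho(X)+2=\rho(V)=1+\sum_{u\in I}n(u)$. This proves (1).

Choose $g$ with divisor $f_0-rb\,C_V$ on $V$. On the resolution, the components of
$f_0$ outside $\Theta_0$ are disjoint, since two $(-1)$-curves that meet form a
whole fiber. Hence, for a $u$-curve $\Gamma$, the equality $f_0\cdot\Gamma=0$ shows
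that $\Gamma$ and $E_u$ have the same multiplicity in $f_0$. This proves (2).

By (2) and \eqref{eq:newton}, the function $\psi_w$ bends only along $I$. Across
$u\in I$ it changes by $-n(u)\psi_w(u)\langle u,\cdot\rangle$. It takes the value
$-rb$ at $(1,0)$ and at $(0,1)$, and it vanishes at $w$ and at $Tw$. This
proves (3).
\end{proof}

By Lemma \ref{lem:fibration}(1), we can list the walls by increasing slope as
$w_i=(a_i,b_i)$, $i\in\Z$, and there is an $s\geq2$ with $Tw_i=w_{i+s}$ for all
$i$. Put
\[
A_i=a_i+b_i,\qquad n_i=n(w_i),\qquad\nu_i=\nu(w_i),\qquad
\omega_i=\langle w_i,w_{i+1}\rangle,\qquad R_i=R_{w_i}.
\]
The positive integers $n_i$, $\nu_i$, $\omega_i$ depend only on $i$ modulo $s$.
For $1\leq i\leq s$, put $y_i=R_s\cdots R_{i+1}w_i$. Then
$\psi_{w_i}=\langle y_i,\cdot\rangle$ between $w_s$ and $w_{s+1}$. We have
$y_1=-w_{s+1}$ and $y_s=w_s$. Since the $R_i$ preserve the form,
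\begin{equation}\label{eq:omega}
\omega_{ij}:=\langle y_i,y_j\rangle=\psi_{w_i}(w_j)\geq1
\qquad\text{for }1\leq i<j\leq s.
\end{equation}
In particular, $\omega_{i,i+1}=\omega_i$ and $\omega_{1s}=\omega_s$.

\begin{lemma}\label{lem:table}
Up to a shift of the indices, the walls are described by one row of Table
\ref{tab:walls}. A primitive vector $u\in N\cap\Omega$ is a wall if and only if
$\nu(u)$ is one of the numbers $\nu_i$ in that row. If $u$ is not a wall, then
$\nu(u)\geq5$, and in the first row $\nu(u)>d$.
\end{lemma}

\begin{table}[ht]
\caption{The walls for $5\leq d\leq9$}\label{tab:walls}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cccccc}
\hline
$d$ & $\rho(X)$ & $s$ & $(n_i)$ & $(\omega_i)$ & $(\nu_i)$\\
\hline\hline
$n_1n_2$ & $n_1+n_2-1\geq4$ & $2$ & $(n_1,n_2)$ & $(1,1)$ & $(n_2,n_1)$\\
$8$ & $2$ & $2$ & $(1,2)$ & $(2,2)$ & $(8,4)$\\
$9$ & $1$ & $2$ & $(1,1)$ & $(3,3)$ & $(9,9)$\\
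$7$ & $3$ & $3$ & $(2,1,1)$ & $(1,1,1)$ & $(3,5,5)$\\
$8$ & $2$ & $3$ & $(1,1,1)$ & $(1,2,1)$ & $(4,7,7)$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
Applying Lemma \ref{lem:fibration}(3) to all $w$ strictly between $w_0$ and $w_1$,
we get $R_s\cdots R_1=-T$. Conjugating $R_i$ by $R_s\cdots R_{i+1}$ gives the map
$R_i'(y)=y+n_i\langle y_i,y\rangle y_i$, and $R_1'\cdots R_s'=R_s\cdots R_1$. We
expand the product $R_1'\cdots R_s'$ and take traces. As $-T$ has trace $2-d$, the
result is
\[
d=\sum_{l\geq2}\ \sum_{i_1<\dots<i_l}n_{i_1}\cdots n_{i_l}\,
\omega_{i_1i_2}\omega_{i_2i_3}\cdots\omega_{i_{l-1}i_l}\,\omega_{i_1i_l}.
\]
By \eqref{eq:omega}, we have $d\geq2^s-s-1$. So $s\leq3$.

If $s=2$, then $\omega_1=\omega_2=:\omega$ and $d=n_1n_2\omega^2$. The relation
$R_{i+1}w_i=-w_{i+2}$ reads $w_i+w_{i+2}=n_{i+1}\omega w_{i+1}$. Hence
\begin{equation}\label{eq:nnu}
\nu_i=n_{i+1}\omega^2=d/n_i\qquad\text{if }s=2.
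\end{equation}
This gives the first three rows.

If $s=3$, then
\[
d=n_1n_2\omega_1^2+n_2n_3\omega_2^2+n_3n_1\omega_3^2
+n_1n_2n_3\omega_1\omega_2\omega_3.
\]
The condition $5\leq d\leq9$ forces one of the six unknowns to be $2$ and the
others to be $1$. From $\langle R_2w_1,w_3\rangle=\omega_3$ and $R_3R_2w_1=-w_4$
we obtain
\begin{equation}\label{eq:13}
\langle w_1,w_3\rangle=\omega_3+n_2\omega_1\omega_2,\qquad
w_1+w_4=n_2\omega_1w_2+n_3\omega_3w_3.
\end{equation}
Thus $\nu_1=n_2\omega_1^2+n_3\omega_3^2+n_2n_3\omega_1\omega_2\omega_3$, and
similarly for $\nu_2$ and $\nu_3$. This gives the last two rows. The Picard
numbers come from Lemma \ref{lem:fibration}(1).

If $u$ is not a wall, then $u=(kw_i+lw_{i+1})/\omega_i$ for some $i$ and some
integers $k,l\geq1$. For $s=2$, the relations above give
\[
\nu(u)=\langle u,Tu\rangle=n_{i+1}k^2+\frac d\omega kl+n_il^2.
\]
This exceeds $d$ in the first row. It is $7$ or at least $14$ in the second row,
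and it is $5$ or at least $11$ in the third. For $s=3$, the reverse triangle
inequality for the indefinite form $\nu$ gives
$\sqrt{\nu(u)}>(\sqrt{\nu_i}+\sqrt{\nu_{i+1}})/\omega_i\geq\sqrt7$.
\end{proof}

Put
\[
\theta_i=\frac{A_iA_{i+1}}{d\,b_ia_{i+1}}>0.
\]
Expanding both sides shows that
$r(db_ia_{i+1}-A_iA_{i+1})=\langle w_{i+1},Tw_i\rangle-\omega_i$. This is zero if
$s=2$, and it is positive if $s=3$, by \eqref{eq:13}. Hence
\begin{equation}\label{eq:theta}
\theta_i=1\ \text{ if }s=2,\qquad\theta_i<1\ \text{ if }s=3.
\end{equation}

\begin{lemma}\label{lem:polygon}
On the closed cone spanned by two consecutive walls, $S(w)$ is the restriction of
a linear function. Its values at the walls are given by
\[
3S(w_i)=A_i+\frac{da_ib_i}{A_i}\bigl(1-(1-\theta_{i-1})(1-\theta_i)\bigr).
\]
\end{lemma}

\begin{proof}
After shifting the indices, it is enough to consider the cone spanned by $w_s$ and
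$w_{s+1}$, and the wall $w_s$. Let $u\neq u'$ be primitive vectors in this cone.
Order the monomials in $x,y$ by $u$-weight, and break ties by $u'$-weight. For an
effective $\Q$-divisor $B\sim_\Q-K_X$, choose $m$ such that $mB$ is Cartier. Take
the exponent of the least monomial in a local equation of $mB$ at $p$, and divide
it by $m$. Let $\Delta\subset\R^2$ be the closure of the set of these points.

Up to a linear change of coordinates, $\Delta$ is the Okounkov body of $-K_X$ for
a flag consisting of $E_u$ and a torus-fixed point on a toric resolution of $Z_u$.
The exponents of invariant monomials generate a sublattice of index $r$ in $\Z^2$.
Hence $\Delta$ is convex of area $rK_X^2/2=d/2$, and $S(u)$ is the scalar product
of $u$ with the barycenter of $\Delta$. See \cite{LM09} and
\cite[Section 2]{BJ20}.

Let $g_i$ be the function that Lemma \ref{lem:fibration} attaches to $w_i$. The
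divisor $B_i=C+\frac1{rb_i}\operatorname{div}(g_i)$ is effective. For
$1\leq i\leq s$, it satisfies $v_w(B_i)=A(w)+\frac1{rb_i}\langle y_i,w\rangle$ for
all $w$ in our cone. Therefore $\Delta$ contains the points
\[
z_i=(1,1)+\frac1{b_i}Jy_i,\qquad\text{where }J(a,b)=(-b,a).
\]
It also contains $(1,1)$, which comes from $C$, and $0$, since $-K_X$ is ample.
Using $b_1=a_{s+1}$, we find $z_1=(A_{s+1}/b_1,0)$ and $z_s=(0,A_s/b_s)$.

Consider the triangles with apex $(1,1)$ over the sides of the polygon
$0,z_1,\dots,z_s$. Their doubled oriented areas are the positive numbers
\[
\frac{A_{s+1}}{b_1},\qquad
\frac{\omega_i}{rb_ib_{i+1}}=\frac{A_i}{b_i}-\frac{A_{i+1}}{b_{i+1}}
\quad(1\leq i<s),\qquad\frac{A_s}{b_s}.
\]
By \eqref{eq:T}, their sum is $(A_1+A_{s+1})/b_1=d$. By \eqref{eq:omega}, the
angles at the apex from $z_1$ to $z_s$ add up to less than $\pi$. The total angle
is therefore less than $3\pi$, so it equals $2\pi$, and the triangles do not
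overlap. Comparing areas, we conclude that $\Delta$ is this polygon. It does not
depend on $u$, which proves linearity.

Put $\tau=da_sb_s/A_s$. Then $w_s\cdot z_s=A_s$ and $w_s\cdot z_1=\theta_s\tau$.
This gives the formula for $s=2$. For $s=3$, we also have
$w_3\cdot z_2=A_3+\frac{\omega_2}{rb_2}=\theta_2\tau$. The triangles $0z_1z_3$ and
$z_1z_2z_3$ take up the fractions $\theta_3$ and $1-\theta_3$ of the area. So
$3S(w_3)=A_3+\theta_3\tau+(1-\theta_3)\theta_2\tau$, as required.
\end{proof}

\begin{theorem}\label{thm:large}
If $5\leq d\leq9$, then
\begin{equation}\label{eq:delta}
\delta(X)=\min_{i\in\Z}
\frac{3A_i^2}{A_i^2+da_ib_i\bigl(1-(1-\theta_{i-1})(1-\theta_i)\bigr)},
\end{equation}
where the walls $w_i$ are given by Lemma \ref{lem:table}. Moreover, assertion (3)
of Theorem \ref{main2} holds.
\end{theorem}

\begin{proof}
We first verify the assumption of Lemma \ref{lem:monomial}. By symmetry, let
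$w=\frac1r(1,\beta)\in N\cap\Omega$. Since $r\geq3$,
\[
\nu(w)=\frac{\beta(d-2-\beta)-1}r\leq\frac{d(d-4)}{12}.
\]
So $\nu(w)\leq3$, and $\nu(w)=1$ if $d=7$. By Lemma \ref{lem:table}, we are in the
first row of Table \ref{tab:walls}, and $w=w_i$ is a wall with
$n(w)=d/\nu(w)>2$. As $s=2$, the divisor $B_{i-1}$ from the previous proof equals
$\kappa\Gamma_w$ for some $\kappa>0$. Let $B$ be its strict transform on $Z_w$.
Then Lemma \ref{lem:tent} applies with $\varepsilon=A(w)$ and $\tau=A(w)+\kappa$.
Hence every $N(t)$ is a multiple of the sum of the $w$-curves. These meet $E_w$
transversally at $n(w)>2$ distinct points, so the hypothesis of \eqref{eq:half}
holds. Thus $\delta(X)=\mu$.

By \eqref{eq:upper}, we have $\mu\leq3/\sqrt d<\frac32$. By \eqref{eq:outside} and
Lemma \ref{lem:polygon}, $\mu$ is therefore the infimum of the ratios
$A_i/S(w_i)$, which are the terms of \eqref{eq:delta}. By \eqref{eq:theta},
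\[
\frac{A_i}{S(w_i)}\geq\frac{3A_i^2}{A_i^2+da_ib_i}\geq\frac{12}{d+4}.
\]
The middle expression tends to $\frac32$ as $i\to\pm\infty$, so the infimum is
attained.

If $\rho(X)\geq4$, then all $\theta_i$ equal $1$, and the walls are the primitive
vectors $w=\frac1r(\alpha,\beta)$ with $0<\nu(w)\leq d$. Allowing also
nonprimitive vectors, and vectors with $\nu(w)\leq0$, does not change the minimum.
This gives the formula in Theorem \ref{main2}(3).
\end{proof}

\begin{remark}\label{rem:values}
Suppose that $\ell=2$ and $c=0$, as for the surfaces $S_{n,m}^{n+2}$. The vectors
$\frac1r(q',1)$, $\frac1r(q'+1,q+1)$ and $\frac1r(1,q)$ have $\nu=1,d,1$, and $T$
maps the first to the third. So they are consecutive walls, and the diagonal lies
between the outer two. Formula \eqref{eq:delta} gives
\[
\delta(S_{3,2}^5)=\tfrac{21}{19},\qquad\delta(S_{4,2}^6)=\tfrac{24}{23},\qquad
\delta(S_{4,3}^6)=\tfrac{27}{29}.
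\]
The corresponding estimates in \cite{KL25} are $\delta\geq\frac{21}{20}$,
$\delta\geq\frac{45}{44}$ and $\delta\leq\frac{27}{29}$.
\end{remark}

It remains to decide when $\delta(X)=1$. By Theorem \ref{thm:large}, this can
happen only for $d=8$ or $d=9$.

\subsubsection{Case: $d=8$}

\begin{theorem}\label{thm:8}
If $d=8$, then $\delta(X)\geq1$. Equality holds if and only if $r\mid8$, and in
that case $p$ is of type $\frac14(1,1)$ or $\frac18(1,3)$.
\end{theorem}

\begin{proof}
The inequality is part of Theorem \ref{thm:large}. By \eqref{eq:d}, the number $r$
divides $q^2-6q+1=(q-3)^2-8$. Since $8$ is not a square modulo $16$, we have
$16\nmid r$.

Suppose that $\delta(X)=1$. By \eqref{eq:delta} and \eqref{eq:theta}, we have
$s=2$, and some wall has the form $w=\frac1h(1,1)$. Since $(1,1)\in N$, the number
$h$ is an integer. The condition $w\in N$ says that $h$ divides $r$ and $q-1$. As
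$h$ also divides $q^2-6q+1$, we get $h\mid4$. Now $\nu(w)=4r/h^2$, so
\eqref{eq:nnu} gives $n(w)r=2h^2$. Hence $r\mid32$, and so $r\mid8$.

Conversely, let $r\mid8$. Since $p$ is not Du Val and $r\mid(q-3)^2-8$, the pair
$(r,q)$ is $(4,1)$ or $(8,3)$. In both cases $\frac1r(1,q)$ has $\nu=1$, so we are
in the first row of Table \ref{tab:walls}. The primitive diagonal vector is
$\frac14(1,1)$ or $\frac12(1,1)$, and it has $\nu=1$ or $\nu=8$, respectively. So
it is a wall, and \eqref{eq:delta} gives $\delta(X)=1$.
\end{proof}

\subsubsection{Case: $d=9$}

\begin{theorem}\label{thm:9}
If $d=9$, then $\delta(X)\leq1$. Equality holds if and only if $r\mid9$, and in
that case $p$ is of type $\frac19(1,2)$.
\end{theorem}

\begin{proof}
The inequality is \eqref{eq:upper}. By Table \ref{tab:walls}, we have $s=2$. So,
by \eqref{eq:delta}, $\delta(X)=1$ if and only if $9a_ib_i\leq2A_i^2$ for all $i$.
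This means that no wall has slope strictly between $\frac12$ and $2$.

Suppose that this holds. Number the walls so that $w_0$ has slope at most
$\frac12$ and $w_1$ has slope at least $2$. The equality $\theta_0=1$ reads
\begin{equation}\label{eq:9}
\frac{A_0}{b_0}\cdot\frac{A_1}{a_1}=9,
\end{equation}
and both factors are at least $3$. Hence $w_0=\frac1{h_0}(2,1)$ and
$w_1=\frac1{h_1}(1,2)$ for some positive integers $h_0,h_1$. Then
$\nu_i=9r/h_i^2$, and \eqref{eq:nnu} gives $h_i^2=n_ir$ for $i=0,1$. So
$r\mid h^2$, where $h=\gcd(h_0,h_1)$. On the other hand,
$\frac1h(3,0)=\frac2h(2,1)-\frac1h(1,2)$ lies in $N$, and $(1,0)$ is primitive.
Thus $h\mid3$ and $r\mid9$.

Conversely, let $r\mid9$. By \eqref{eq:d}, we have $q+q'\equiv7\pmod r$. Since $p$
is not Du Val, this forces $r=9$ and $\{q,q'\}=\{2,5\}$. We may take $q=2$. The
vector $\frac19(1,2)$ has $\nu=1$, so it is a wall. By \eqref{eq:9}, which holds
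for any two consecutive walls, the preceding wall has slope $\frac12$. Hence
$\delta(X)=1$.
\end{proof}

\begin{lemma}\label{lem:aut}
If $\delta(X)=1$, then $X$ admits no nontrivial $\mathbb G_m$-action.
\end{lemma}

\begin{proof}
By Theorems \ref{thm:8} and \ref{thm:9}, the point $p$ is of type $\frac14(1,1)$,
$\frac18(1,3)$ or $\frac19(1,2)$. Then $\ell\leq2$, and the vectors $\frac1r(1,q)$
and $\frac1r(q',1)$ have $\nu=1$. By \eqref{eq:nnu}, each $E_i$ meets $d$ disjoint
$(-1)$-curves on $Y$. A $\mathbb G_m$-action on $X$ lifts to $Y$ and preserves
every negative curve, so it fixes $D$ pointwise. If $\ell=2$, it acts trivially on
the tangent space at $E_1\cap E_2$, so it is trivial. If $\ell=1$, then $c=1$. As
in the proof of Lemma \ref{lem:smooth}, the surface $Y$ is a blow-up of $\PP^2$
and $E_1$ maps to a smooth conic. The action descends to $\PP^2$ and fixes this
conic pointwise, so again it is trivial.
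\end{proof}

We can now prove the two theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main2}]
Combine Lemma \ref{lem:noncyclic} with Theorems \ref{thm:small} and
\ref{thm:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{thm:liu} and Remark \ref{rem:duval}, we may assume that $d\leq9$
and that $p$ is not Du Val. Then $K_X^2=d/r$. If $d\leq7$, Theorem \ref{main2}
gives $\delta(X)\geq\frac{12}{11}>1$. The cases $d=8$ and $d=9$ are Theorems
\ref{thm:8} and \ref{thm:9}. So assertions (1)--(3) follow from Theorem
\ref{thm:delta}. The last assertion follows from Lemma \ref{lem:aut}.
\end{proof}

\end{document}
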